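\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\operatorname{v}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gauss map and genus of translators]{On the Gauss map and the genus of translating solitons of the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'in, Savas-Halilaj and Smoczyk asked whether a complete translating soliton in $\R^3$ whose Gauss map omits the north pole must have genus zero. We prove that this is true for all properly embedded translators. In fact, the Gauss map of a properly embedded translator of genus $g$ takes each pole at least $g$ times. For properly immersed translators we construct counterexamples of every positive genus.
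\end{abstract}

\maketitle

\section{Introduction}

Let $\vv=(0,0,1)$. An oriented immersed surface $f:M\to\R^3$ is a \emph{translating soliton}, or \emph{translator}, if its mean curvature vector is the normal part of $\vv$, that is
\begin{equation}\label{trans}
\vec H=\vv^\perp.
\end{equation}
Under the mean curvature flow such a surface moves upwards with unit speed. We denote by $\xi:M\to\mathbb S^2$ the Gauss map, by $u=\langle f,\vv\rangle$ the height function, and by
$$H=-\langle\vec H,\xi\rangle=-\langle\vv,\xi\rangle$$
the scalar mean curvature. The Gauss map omits the north pole $\vv$ exactly when $H>-1$. This is much weaker than mean convexity. It holds, for instance, on the suitably oriented translating catenoids of \cite{CSS}.

Mart\'in, Savas-Halilaj and Smoczyk \cite{MSS} raised the following question.
\begin{quote}
\emph{Does every complete translator in $\R^3$ whose Gauss map omits the north pole have genus zero?}
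\end{quote}
Their partial answer \cite[Theorem D]{MSS} concerns complete translators defined on a closed surface of genus $g$ with finitely many punctures, under two conditions:
\begin{enumerate}[\rm(i)]
\item on every end, $u$ has an upper bound or a lower bound;
\item $H>-1$, and $\limsup H^2<1$ at every puncture.
\end{enumerate}
It asserts that $g\le1$, and that $g=0$ in the embedded case. These conditions make $|u|$ a proper function, so that all level curves are compact. They exclude, for example, ends like those of the grim reaper cylinders.

Many translators of positive genus are now known, beginning in finite genus with the embedded examples of D\'avila, del Pino and Nguyen \cite{DPN} and of Smith \cite{Sm}. The later topological restrictions of which we are aware rest on other hypotheses. Kunikawa and Saito \cite{KS} proved that complete stable translators have genus zero, Impera and Rimoldi \cite{IR} bounded the genus by the index when the curvature is bounded, and the structure theorems in \cite{GMM,P} assume finite entropy. We know of no progress on the question itself since \cite{MSS}.

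Here we show that the answer is negative in general, and positive for every properly embedded translator. In the second section we collect local facts. In particular, we observe that the critical set of $u$ consists of isolated points and of curves of local minima. A component of this set will be called a \emph{pass} if it is a (possibly degenerate) saddle point or a closed curve. We write $n_+(M)$ and $n_-(M)$ for the number of passes on which $\xi=\vv$ and $\xi=-\vv$, respectively. In the third section we prove our main result.

\begin{thma}
Let $M\subset\R^3$ be a properly embedded translator of genus $g\in\{0,1,\dots,\infty\}$. Then
$$g\le\min\{n_+(M),n_-(M)\}.$$
Thus the Gauss map takes each of the two poles at least $g$ times. In particular, if $H>-1$, then $M$ has genus zero.
\end{thma}

Nothing is assumed about the topology, the ends, the curvature or the area growth of $M$. The corresponding statement for minimal surfaces is false, since the Gauss map of Costa's surface omits the limit normal of the planar end. Theorem A follows from a local result which also locates the passes. We write points of $\R^3$ as $(x,z)\in\R^2\times\R$ and put
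$$r=|x|,\qquad Z(R,h)=\{r<R,\ 0<z<h\}.$$

\begin{thmb}
Let $R,h>0$ and let $M$ be a translator, possibly disconnected, which is properly embedded in $Z(R+2\sqrt h,h)$. Then
$$\operatorname{genus}\big(M\cap Z(R,h)\big)\le\min\{n_+(M),n_-(M)\}.$$
\end{thmb}

In the fourth section we show that embeddedness cannot be dropped.

\begin{thmc}
For every integer $g\ge1$ there is a twice punctured closed surface $\Sigma$ of genus $g$ and a complete, properly immersed translator $f:\Sigma\to\R^3$ such that:
\begin{enumerate}[\rm(a)]
\item the Gauss map omits a neighborhood of the north pole;
\item $u\to+\infty$ and $H\to0$ at both punctures;
\item some point of $f(\Sigma)$ has a single preimage, so $f$ is not a multiple cover of another surface.
\end{enumerate}
\end{thmc}

These examples satisfy (i) and (ii). Hence the bound $g\le1$ stated for immersions in \cite[Theorem D]{MSS} does not hold without a further hypothesis; Remark \ref{gap} explains why. The assertion made there about embeddings is contained in Theorem A. By passing to covering spaces we also find that the condition $H>-1$ puts no restriction on the topology of a complete immersed translator (Corollary \ref{all}).

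We do not settle the question for embedded translators that are complete but not proper, apart from the case in Remark \ref{proper}(b). Nor do we know whether equality can hold in Theorem A when $0<g<\infty$.

\section{Translating solitons}

\subsection{The height function}
Translators are the minimal surfaces of the metric $e^z\langle\cdot,\cdot\rangle$, so they are real analytic. The next two lemmas contain all that Theorems A and B require from equation \eqref{trans}.

\begin{lemma}\label{nomax}
Let $x_0\in\R^2$ and $b>4$. On a translator, neither $u$ nor $u-b^{-1}|x-x_0|^2$ has a local maximum.
\end{lemma}

\begin{proof}
Put $\mathcal L=\Delta+\langle\nabla u,\nabla\,\cdot\,\rangle$. For every $e\in\R^3$,
$$\mathcal L\langle f,e\rangle=\langle\vv^\perp,e\rangle+\langle\vv^\top,e\rangle=\langle\vv,e\rangle.$$
Hence $\mathcal Lu=1$ and $\mathcal L|x-x_0|^2=2|\nabla x_1|^2+2|\nabla x_2|^2\le4$. So $\mathcal L$ is strictly positive on both functions.
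\end{proof}

\begin{lemma}\label{normal}
Let $p$ be a critical point of $u$ on a translator and let $c=u(p)$. In suitable coordinates $(y_1,y_2)$ centered at $p$, the function $u-c$ has one of the forms
$$\text{\rm(I)}\ \ y_2^2+y_1^{j}\ \ (j\ge2),\qquad\text{\rm(II)}\ \ y_2^2-y_1^{2j}\ \ (j\ge1),\qquad\text{\rm(III)}\ \ y_2^2.$$
In a small coordinate square about $p$, the set $\{u>c\}$ has one component in case {\rm(I)} and two in the other cases. Each component has $p$ in its closure.
\end{lemma}

\begin{proof}
Since $\Delta u(p)=1$, the Hessian has a positive eigenvalue at $p$. The Morse lemma with a parameter gives analytic coordinates in which $u-c=y_2^2+e(y_1)$, with $e(0)=e'(0)=0$. The analytic function $e$ either vanishes identically or becomes $\pm y_1^j$ after a change of $y_1$. The remaining assertions can be read off from the normal forms.
\end{proof}

Points of type (II) are called \emph{saddle points}. By Lemma \ref{normal}, each component of the critical set of $u$ is an isolated point of type (I) or (II), or a properly embedded curve in $M$ consisting of points of type (III). Both $u$ and $\xi=\pm\vv$ are constant on each component.

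\subsection{Translating graphs}
The rest of this section is needed only for Theorem C. We say that a surface has \emph{speed} $\varepsilon\ge0$ if $\vec H=\varepsilon\vv^\perp$. When $\varepsilon>0$, the dilation by the factor $\varepsilon$ turns it into a translator. The graph of a function $u$ has speed $\varepsilon$ if and only if
\begin{equation}\label{graph}
W\Div\frac{Du}{W}=\Big(\delta_{ij}-\frac{u_iu_j}{W^2}\Big)u_{ij}=\varepsilon,\qquad W=\sqrt{1+|Du|^2}.
\end{equation}
The difference of two solutions, and each derivative $u_i$ of a solution, satisfies a linear elliptic equation without zeroth order term. These functions therefore obey the maximum and minimum principles. We also use two known estimates.

\begin{lemma}\label{known}
\begin{enumerate}[\rm(a)]
\item If $u$ solves \eqref{graph} on the unit disc, with $0\le\varepsilon\le\Lambda$ and $|u|\le\Lambda$, then $|D^ju|\le C(j,\Lambda)$ on the concentric disc of radius $1/2$, for all $j\ge1$.
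\item If $\varepsilon>0$ and $u$ solves \eqref{graph} on a disc of radius $1/\varepsilon$, then $|D^2u|\le C\varepsilon W^3$ at the center, where $C$ is universal.
\end{enumerate}
\end{lemma}

Part (a) is the interior gradient estimate \cite[Theorem 1]{CM}, applied to the mean curvature flow $u+\varepsilon t$, followed by elliptic regularity. For (b), scale to $\varepsilon=1$. The graph is then a stable minimal surface for $e^z\langle\cdot,\cdot\rangle$, and Schoen's estimate \cite{Sc} bounds its second fundamental form $A$ over the center; see \cite{Sh}. Finally, $|D^2u|\le W^3|A|$.

\subsection{Rotationally symmetric graphs}
Fix $R>0$. For $\varepsilon\in[0,1]$ and $|a|<R$, let $U=U_{\varepsilon,a}(r)$ be the radial solution of \eqref{graph} with
$$U(R)=0,\qquad U'(R)=\frac{a}{\sqrt{R^2-a^2}}.$$
These solutions were studied in \cite{CSS}. The following rough information suffices here.

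\begin{lemma}\label{radial}
The function $U$ is defined for all $r\ge R$ and is smooth in $(\varepsilon,a,r)$. Moreover:
\begin{enumerate}[\rm(a)]
\item $\varepsilon r/2-C_1/r\le U'\le\max\{U'(R),\varepsilon r\}$, where $C_1=R^2+R|U'(R)|$;
\item $U'\ge a/r$ if $a>0$;
\item $\partial_aU>0$ for $r>R$;
\item $U_{0,a}-a\log r$ has a finite limit as $r\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $y=U'$ solves $y'=(1+y^2)(\varepsilon-y/r)$. It decreases where $y>\varepsilon r$, and $\varepsilon r/2-C_1/r$ is a subsolution which starts below it. This gives (a) and global existence. The quantity $ry/W$ equals $a$ at $r=R$ and has derivative $\varepsilon r/W\ge0$. This gives (b), and also $U_{0,a}'=a/\sqrt{r^2-a^2}$, which implies (d). For (c), note that $\partial_ay$ solves a linear homogeneous equation of first order and is positive at $r=R$.
\end{proof}

\section{The genus of embedded translators}

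The proof of Theorem B is a form of Morse theory for the height on one side of $M$. The genus provides closed one-forms that are not exact. We integrate them from the top downwards and show that this can be obstructed only at a pass with $\xi=\vv$. The main point is that no obstruction can come from far away.

Compactly supported one-forms were used to detect the genus of a translator in \cite{KS}. Counting tangencies with a foliation is the subject of the Morse--Rad\'o theory of Hoffman, Mart\'in and White \cite{HMW}, where the leaves are themselves minimal. The comparison in Lemma \ref{confine} is borrowed from the proof of nondegeneracy in the obstacle problem \cite{Ca}.

\subsection{Potentials above a level}
In this subsection $Z=Z(R+2\sqrt h,h)$, and $M$ is a connected translator properly embedded in $Z$. Since $Z$ is diffeomorphic to $\R^3$, the surface $M$ divides it into two regions. Let $\Omega$ be the closure in $Z$ of the region whose outward normal is $\xi$, and put
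$$\Omega_t=\Omega\cap\{z>t\},\qquad0<t<h.$$
Fix $R_0\in(0,R)$ and $h_0\in(0,h)$, and set $R_1=R_0+2\sqrt h$. Let $\cF$ be the vector space of smooth closed one-forms on $\Omega$ which vanish wherever $r\ge R_0$ or $z\ge h_0$.

\begin{definition}
A \emph{potential of $\omega\in\cF$ above $t$} is a smooth function $\varphi$ on $\Omega_t$ which satisfies $d\varphi=\omega$ and vanishes outside some compact subset of $Z$. We denote by $\cF_t$ the subspace of forms that have a potential above $t$.
\end{definition}

The spaces $\cF_t$ increase with $t$, and $\cF_t=\cF$ for $t\ge h_0$.

\begin{lemma}[Confinement lemma]\label{confine}
A form $\omega\in\cF_t$ has exactly one potential above $t$, and this potential vanishes wherever $z\ge h_0$ or $r>R_1$. Consequently,
$$\cF_c=\bigcap_{t>c}\cF_t\qquad\text{for all }c\in(0,h).$$
\end{lemma}

\begin{proof}
The difference of two potentials is locally constant. Suppose that it is nonzero on a component of $\Omega_t$. This component lies in a compact subset of $Z$ and is closed in $\Omega_t$, so it has a highest point. That point belongs to $M$ and is a local maximum of $u$, contrary to Lemma \ref{nomax}. Hence the potential $\varphi$ is unique. Uniqueness above $\max\{t,h_0\}$ shows that $\varphi=0$ for $z\ge h_0$.

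Suppose next that $\varphi(p)\ne0$ at a point $p\in M\cap\Omega_t$ with $r(p)>R_1$. The set
$$K=\{q\in M:\ u(q)\ge u(p),\ r(q)\ge R_0,\ \varphi(q)=\varphi(p)\}$$
is compact and contains $p$. Put $b=4h/h_0>4$, and let $q$ be a maximum point on $K$ of
$$\psi=u-b^{-1}|x-x(p)|^2.$$
From $\psi(q)\ge\psi(p)=u(p)$ we obtain
$$|x(q)-x(p)|^2\le b\big(u(q)-u(p)\big)\le bh_0=4h.$$
Therefore $r(q)>R_0$, and $\varphi$ is constant near $q$. Let $q'\in M$ be close to $q$. If $u(q')\ge u(p)$, then $q'\in K$ and so $\psi(q')\le\psi(q)$. Otherwise $\psi(q')<u(p)\le\psi(q)$. Thus $q$ is a local maximum of $\psi$ on $M$, again contrary to Lemma \ref{nomax}.

Now let $p$ be any point of $\Omega_t$ with $r(p)>R_1$. Follow the horizontal ray from $p$ directly away from the axis, until it meets $M$ or leaves $Z$. The function $\varphi$ is constant along this segment, and in both cases the constant is zero.

Finally, suppose that $\omega\in\cF_t$ for all $t>c$. By uniqueness its potentials fit together on $\Omega_c$. The resulting function vanishes outside the compact set $\{r\le R_1,\ c\le z\le h_0\}\subset Z$, so $\omega\in\cF_c$.
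\end{proof}

\begin{lemma}\label{cross}
Let $c\in(0,h)$, and suppose that the number $n(c)$ of passes at height $c$ with $\xi=\vv$ is finite. Then $\cF_c$ has a subspace of codimension at most $n(c)$, each element of which belongs to $\cF_t$ for some $t<c$.
\end{lemma}

\begin{proof}
Let $\omega\in\cF_c$ and let $\varphi$ be its potential above $c$.

\smallskip
{\bf Step 1.} Let $p\in\Omega$ have height $c$. We describe $B\cap\Omega_c$ for suitable, arbitrarily small, contractible neighborhoods $B$ of $p$ in $\Omega$.

If $p\notin M$, or if $p\in M$ and $\xi(p)\ne\pm\vv$, then in local coordinates $B\cap\Omega_c$ is a half or a quarter of a ball. If $\xi(p)=\pm\vv$, write $M$ near $p$ as the graph of $u$ over the projection $D$ of a coordinate square from Lemma \ref{normal}. Take
$$B=\Omega\cap\big(D\times(c-\delta,c+\delta)\big),$$
where $\delta$ is small and $D$ is so small that $|u-c|<\delta$ on it. When $\xi(p)=-\vv$, the set $B$ lies above the graph. Then $B\cap\Omega_c$ is connected, as one sees by moving points upwards. When $\xi(p)=\vv$, we have
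$$B\cap\Omega_c=\{(x,z):x\in D,\ c<z\le u(x)\},$$
and this set has as many components as $D\cap\{u>c\}$.

So $B\cap\Omega_c$ is nonempty and connected, unless $\xi(p)=\vv$ and $p$ is of type (II) or (III). At such an \emph{exceptional} point it has two components. In all cases $p$ lies in the closure of each component.

\smallskip
{\bf Step 2.} Let $p$ be exceptional and let $\varphi_B$ be a primitive of $\omega$ on $B$. The function $\varphi-\varphi_B$ is constant on each of the two components of $B\cap\Omega_c$. Order the components and let $j_p(\omega)$ be the difference of the two constants. This number depends neither on $\varphi_B$ nor on the size of $B$. It is linear in $\omega$, because potentials are unique.

Along a curve of exceptional points, orient the curve and order the components as left and right. Then $j_p(\omega)$ is locally constant in $p$, hence constant. A noncompact curve of this kind is horizontal and closed in $Z$, so it contains points with $r>R_1$. There $j_p(\omega)=0$ by Lemma \ref{confine}. The requirement that $j_p(\omega)=0$ at all exceptional points therefore amounts to at most $n(c)$ linear conditions. Assume from now on that $\omega$ satisfies them.

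\smallskip
{\bf Step 3.} Choose $R_2\in(R_1,R+2\sqrt h)$ and put
$$Y=\{p\in\Omega:\ z(p)\ge c\ \text{ or }\ r(p)\ge R_2\}.$$
We attach to each $p\in Y$ a germ $\varphi_p$ of a primitive of $\omega$. If $z(p)\ge c$, it is the unique germ that agrees with $\varphi$ on $\Omega_c$; it exists by Steps 1 and 2. If $r(p)\ge R_2$, it is zero. By Lemma \ref{confine} the two rules are consistent. By the uniqueness of these germs, a representative of $\varphi_p$ also represents $\varphi_q$ for all $q\in Y$ near $p$.

Let $B(p,s)$ denote the balls of the path metric of $\Omega$, which are connected. Choose $s_p>0$ and a primitive on $B(p,3s_p)$ that represents $\varphi_q$ at every $q\in Y\cap B(p,3s_p)$. Suppose that $B(p,s_p)$ meets $B(q,s_q)$ and $s_q\le s_p$. Then $B(q,s_q)\subset B(p,3s_p)$, and the two primitives agree near $q$, hence on all of $B(q,s_q)$. We thus obtain a primitive of $\omega$ on the neighborhood $\bigcup_pB(p,s_p)$ of $Y$.

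Since $\Omega\cap\{r\le R_2,\ c/2\le z\le c\}$ is compact, this neighborhood contains $\Omega_t$ for some $t<c$. If $c\le h_0$, the primitive vanishes for $r\ge R_2$ and for $z>h_0$, so it is a potential above $t$. If $c>h_0$, the lemma is trivial.
\end{proof}

\subsection{The genus bound}
Recall that an oriented surface has genus at least $g$ if and only if it contains $2g$ closed curves whose intersection matrix is nonsingular.

\begin{proof}[Proof of Theorem B]
Reversing the orientation exchanges $n_+$ and $n_-$, so it suffices to bound the genus by $n_+$. Both quantities are additive over the components of $M$. We may thus assume that $M$ is connected and that $n_+(M)<\infty$.

Let $\gamma_1,\dots,\gamma_{2g}$ be closed curves in $M\cap Z(R,h)$ with nonsingular intersection matrix. Push $\gamma_i$ slightly in the direction $\pm\xi$ to obtain $\gamma_i^\pm$. Then $\gamma_i^+\subset Z(R,h)\setminus\Omega$. The Seifert matrix $S_{ij}=\lk(\gamma_i^+,\gamma_j)$ satisfies
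$$S_{ij}-S_{ji}=\lk(\gamma_i^+,\gamma_j)-\lk(\gamma_i^-,\gamma_j),$$
and up to a global sign the right hand side is the intersection matrix. Hence $S$ has rank at least $g$. We may assume that its first $g$ rows are linearly independent.

Choose a compact convex set $K\subset Z(R,h)$ containing all the curves $\gamma_i^+$. There is a closed one-form on $\R^3\setminus\gamma_i^+$ whose periods are the linking numbers with $\gamma_i^+$. It is exact on the simply connected set $\R^3\setminus K$. Subtracting the differential of a cut-off primitive, we make it vanish outside a compact subset of $Z(R,h)$. Let $\omega_i$ be the restriction of this form to $\Omega$. For suitable $R_0$ and $h_0$ we have
$$\omega_i\in\cF,\qquad\int_{\gamma_j}\omega_i=S_{ij}.$$
The span $\mathcal V$ of $\omega_1,\dots,\omega_g$ has dimension $g$, and each of its nonzero elements has a nonzero period along some $\gamma_j$.

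Consider the nondecreasing integer valued function
$$d(t)=\dim(\mathcal V\cap\cF_t),\qquad0<t<h.$$
It equals $g$ for $t\ge h_0$. It vanishes for small $t$, since $\Omega_t$ then contains all the curves $\gamma_j$. By Lemma \ref{confine} it is continuous from the right. By Lemma \ref{cross} its jump at $c$ is at most $n(c)$. Adding up the jumps gives $g\le n_+(M)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Any finite collection of closed curves in $M$ lies, after a vertical translation, in some $Z(R,h)$. Apply Theorem B to $M\cap Z(R+2\sqrt h,h)$, whose passes are passes of $M$.
\end{proof}

\begin{remark}\label{proper}
(a) A complete translator satisfying (i) and (ii) is proper. Indeed, $|\nabla u|^2=1-H^2\ge\delta^2>0$ on each end. Let $q$ be a point of an end, at distance $d$ from the boundary of that end. Follow the gradient line of $u$ from $q$ for length $d$, in the direction in which $u$ is bounded. This gives $|u(q)|\ge\delta d-C$. Hence Theorem A contains the embedded case of \cite[Theorem D]{MSS}.

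(b) The same proof gives Theorem A for an injective immersion $f$, provided that the components of the preimage of every bounded open cylinder are relatively compact. Each such component is properly embedded in the cylinder.
\end{remark}

\section{Immersed translators omitting the north pole}

As in \cite{DPN,Sm}, the examples consist of a very small minimal surface whose ends are bent upwards into paraboloids. To avoid the north pole we need a minimal surface whose Gauss map approaches $\vv$ only along one end, which rises logarithmically. The bending then creates no horizontal point on that end.

\subsection{A minimal surface}
Fix $g\ge1$ and put
$$k=2g+1,\qquad\alpha=\frac2k,\qquad\beta=1-\frac1k.$$
Let $\overline\Sigma$ be the compact Riemann surface of the curve
$$w^k=\zeta^2(1-\zeta)^{k-1}.$$
Since $k$ is odd, $\zeta$ is a cyclic covering of degree $k$ which is totally branched over $0$, $1$ and $\infty$. We call the corresponding points $p_-$, $o$ and $p_+$. By the Riemann--Hurwitz formula $\overline\Sigma$ has genus $g$. The relevant divisors are
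\begin{equation}\label{divisors}
\begin{aligned}
(w)&=2p_-+(k-1)o-(k+1)p_+,\\
(d\zeta/\zeta)&=-p_-+(k-1)o-p_+.
\end{aligned}
\end{equation}
Let $\Sigma=\overline\Sigma\setminus\{p_-,p_+\}$. The maps
$$\sigma(\zeta,w)=(\zeta,e^{2\pi i/k}w),\qquad\kappa(\zeta,w)=(\bar\zeta,\bar w)$$
generate a dihedral group. A function will be called \emph{symmetric} if it is invariant under this group.

Weierstrass data on cyclic covers of this kind are a classical device; see \cite{HM}, and \cite{FS} for other surfaces with two ends.

\begin{lemma}\label{model}
There are a number $\lambda>0$ and a conformal minimal immersion
$$f_0=(F,\log|\zeta|):\Sigma\to\mathbb C\times\R$$
whose Gauss map $\xi_0$ has stereographic projection $G=\lambda w$, such that:
\begin{enumerate}[\rm(a)]
\item $F\circ\sigma=e^{2\pi i/k}F$ and $F\circ\kappa=\bar F$;
\item $\xi_0\ne\vv$ on $\Sigma$, $\xi_0(o)=-\vv$, and $\xi_0\to\pm\vv$ at $p_\pm$;
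\item near $p_\pm$ the map $F$ is a covering of degree $m_\pm$ of the exterior of a disc, and $\log|\zeta|-a_\pm\log|F|$ has a finite limit at $p_\pm$, where
$$m_+=k+1,\quad a_+=\frac k{k+1},\qquad m_-=2,\quad a_-=-\frac k2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Weierstrass representation with Gauss map $G$ and height differential $d\zeta/\zeta$. By \eqref{divisors} the metric $\frac12(|G|+|G|^{-1})|d\zeta/\zeta|$ is regular on $\Sigma$. We must choose $\lambda$ so that the closed form
$$\omega=\frac12\Big(\overline{G^{-1}\,d\zeta/\zeta}-G\,d\zeta/\zeta\Big)$$
has a primitive $F$.

Over $0<|\zeta|<1$ we have $G=\lambda\zeta^\alpha(1-\zeta)^\beta$. Since $0<\alpha<1$, termwise integration gives primitives of $G^{\pm1}d\zeta/\zeta$ which are products of $G^{\pm1}$ with power series in $\zeta$. We obtain a single valued primitive $F$ of $\omega$ over this punctured disc, and $F\circ\sigma=e^{2\pi i/k}F$.

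The surface $\Sigma$ deformation retracts onto the union of a small circle about $p_-$ and the $k$ arcs over the real axis which join this circle to $o$. Along the arc on which $w>0$, the limit of $2F$ at $o$ is
\begin{equation}\label{period}
\lambda^{-1}B(-\alpha,1-\beta)-\lambda B(\alpha,1+\beta),
\end{equation}
where $B$ is the analytically continued Beta function. We have $B(\alpha,1+\beta)>0$. Also
$$B(-\alpha,1-\beta)=\frac{\Gamma(-2/k)\,\Gamma(1/k)}{\Gamma(-1/k)}>0,$$
because $\Gamma<0$ on $(-1,0)$. So \eqref{period} vanishes for some $\lambda>0$. By symmetry $F$ then tends to zero along all $k$ arcs. Hence $\omega$ is exact on $\Sigma$, with $F(o)=0$.

Assertion (a) follows from $\sigma^*\omega=e^{2\pi i/k}\omega$ and $\kappa^*\omega=\bar\omega$. Assertion (b) follows from \eqref{divisors} and the formula
$$N:=\langle\xi_0,\vv\rangle=\frac{|G|^2-1}{|G|^2+1}.$$
For (c), take local coordinates $\tau$ with $\zeta=\tau^k$ at $p_-$ and $\zeta=\tau^{-k}$ at $p_+$. There are constants $c_\pm\neq0$ such that, respectively,
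$$F=c_-\bar\tau^{-2}\big(1+O(|\tau|)\big),\qquad F=c_+\tau^{-k-1}\big(1+O(|\tau|)\big).$$
By (b), $F$ is a local diffeomorphism near the punctures, and (c) follows.
\end{proof}

\subsection{Jacobi fields}
A \emph{Jacobi field} of $f_0$ is a solution of $\Delta J+|A|^2J=0$. The function $N$ is one. As in \cite{MR,N}, we study this equation on the sphere by means of the Gauss map.

\begin{lemma}\label{jacobi}
Let $J$ be a symmetric Jacobi field on $\Sigma$ which is bounded near $p_+$ and bounded from below near $p_-$. Then $J$ is a multiple of $N$.
\end{lemma}

\begin{proof}
{\bf Step 1.} In a conformal coordinate the equation reads $\Delta_0J+qJ=0$, where $\Delta_0$ is the flat Laplacian and $q=8|G'|^2(1+|G|^2)^{-2}\ge0$. Both $q$ and $N$ are smooth across the punctures. The singularity of $J$ at $p_+$ is removable, since $J$ is bounded there.

Near $p_-$ the function $J-CN$ is a positive solution if $C$ is large. It is superharmonic, so it extends superharmonically across $p_-$. Hence, as a distribution on $\overline\Sigma$, the Jacobi operator applied to $J$ is a multiple of the Dirac mass at $p_-$. Testing with $N$, which equals $-1$ at $p_-$, shows that this multiple is zero. Thus $J$ is a smooth solution on $\overline\Sigma$.

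\smallskip
{\bf Step 2.} Symmetric functions correspond to functions on the closed upper half of the $\zeta$-sphere. On the open upper half-plane put
$$s+i\vartheta=\log\lambda+\alpha\log\zeta+\beta\log(1-\zeta),$$
with the principal logarithms. This is a branch of $\log G$ and a Schwarz--Christoffel map. On $(-\infty,0)$, $(0,1)$ and $(1,\infty)$ the boundary values of $\vartheta$ are $\alpha\pi$, $0$ and $-\beta\pi$. The half-plane is mapped conformally onto the strip
$$S=\{-\beta\pi<\vartheta<\alpha\pi\}$$
slit along a ray $\{\vartheta=0,\ s\le s_0\}$. In these coordinates $N=\tanh s$, the spherical metric is $\sech^2s\,(ds^2+d\vartheta^2)$, and the index form on symmetric functions in $W^{1,2}(\overline\Sigma)$ is $2k$ times
$$Q(\psi,\psi)=\int\big(\psi_s^2+\psi_\vartheta^2-2\sech^2s\,\psi^2\big)\,ds\,d\vartheta.$$
By Step 1, $Q(J,\psi)=0$ for every such $\psi$.

With the spherical metric, a strip of width $\gamma\pi$ is a lune. By separation of variables, its Neumann eigenvalues are $\nu(\nu+1)$ with $\nu=j/\gamma+l$ and integers $j,l\ge0$. If $\gamma<1$, the first nonzero eigenvalue is $2$, and its eigenspace is spanned by $\tanh s$. This applies to
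$$S_1=\{0<\vartheta<\alpha\pi\}\quad\text{and}\quad S_2=\{-\beta\pi<\vartheta<0\}.$$
Let $m(\psi)\in\R^2$ be the pair of spherical means of $\psi$ over $S_1$ and $S_2$. We conclude that
\begin{equation}\label{lunes}
m(\psi)=0\quad\Longrightarrow\quad Q(\psi,\psi)\ge0,
\end{equation}
with equality only if $\psi$ is a multiple of $N$ on each $S_i$.

\smallskip
{\bf Step 3.} Put $\mu=(\alpha+\beta)^{-1}=k/(k+1)<1$. The functions
$$1\quad\text{and}\quad(\sech s)^\mu\cos\big(\mu(\vartheta+\beta\pi)\big)$$
are Neumann eigenfunctions of the lune $S$, with eigenvalues $0$ and $\mu(\mu+1)<2$. They define continuous symmetric functions of finite energy on $\overline\Sigma$, and $Q$ is negative definite on their span $P$. By \eqref{lunes} the map $m:P\to\R^2$ is injective, hence bijective. Choose $\psi\in P$ with $m(J+\psi)=0$. Then
$$0\le Q(J+\psi,J+\psi)=Q(\psi,\psi)\le0.$$
So $\psi=0$, and $J$ is a multiple of $N$ on each $S_i$. The two multiples agree, by continuity across $\{\vartheta=0,\ s>s_0\}$.
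\end{proof}

\subsection{A boundary value problem}
Fix $R>k$ so large that $F$ maps disjoint punctured neighborhoods $E_\pm$ of $p_\pm$ as coverings onto $\{r>R/2\}$, and that $\pm N>1/2$ on $E_\pm$. We give $E_\pm$ the flat metric and the polar coordinates $(r,\theta)$ pulled back by $F$. On $E_\pm$ the immersion $f_0$ is the graph of $u_0^\pm=\log|\zeta|$. For $\rho\ge R$, let $\Sigma_\rho$ be the compact surface obtained from $\Sigma$ by deleting the points of $E_+\cup E_-$ with $r>\rho$. We also put $\Sigma_\infty=\Sigma$.

Choose a smooth map $V:\Sigma\to\R^3$, equivariant for the symmetries in Lemma \ref{model}(a), such that $\langle V,\xi_0\rangle>0$ everywhere and $V=\pm\vv$ on $E_\pm$. For a function $\varphi$ put
$$f_\varphi=f_0+\varphi V.$$
On $E_\pm$ this is the graph of $u^\pm=u_0^\pm\pm\varphi$. There is $\delta_0\in(0,1]$ such that $f_\varphi$ is an immersion transversal to $V$ whenever $\|\varphi\|_{C^1(\Sigma_{2R})}\le2\delta_0$. Let $\xi_\varphi$ be its unit normal on the side of $V$. Then $f_\varphi$ has speed $\varepsilon$ if and only if
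$$\cM_\varepsilon(\varphi):=\langle\vec H_\varphi-\varepsilon\vv,\xi_\varphi\rangle=0.$$
The operator $\cM_\varepsilon$ is quasilinear and elliptic, and it preserves symmetry. On $E_\pm$ it equals $\pm\big(\Div(Du^\pm/W)-\varepsilon/W\big)$. The linearization of $\cM_0$ at $\varphi=0$ is
$$L\psi=(\Delta+|A|^2)\big(\langle V,\xi_0\rangle\psi\big).$$

We shall use Lemma \ref{jacobi} in the following form.

\begin{lemma}\label{linear}
Let $\rho_n\to\infty$, where $\rho_n=\infty$ is allowed. Let $L_n$ be linear elliptic operators of second order on $\Sigma_{\rho_n}$, without zeroth order term on $E_\pm$, whose coefficients converge to those of $L$ smoothly on compact sets. Let $\psi_n$ be symmetric solutions of $L_n\psi_n=0$ with $\psi_n(o)=0$, and put $c_n=\max_{\Sigma_R}|\psi_n|$. If
$$|\psi_n|\le c_n\ \text{ on }E_+\cap\Sigma_{\rho_n},\qquad\psi_n\ge-c_n\ \text{ on }E_-\cap\Sigma_{\rho_n},$$
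then $\psi_n\equiv0$ for large $n$.
\end{lemma}

\begin{proof}
If $c_n=0$, then $\psi_n\equiv0$ by the strong maximum principle on $E_-$. So if the lemma fails, we may pass to a subsequence and normalize $c_n=1$. The Harnack inequality for $\psi_n+1$ on $E_-$ shows that the $\psi_n$ are locally uniformly bounded. A subsequence converges to a symmetric solution of $L\psi=0$ with $\max_{\Sigma_R}|\psi|=1$, which is bounded on $E_+$ and bounded from below on $E_-$. By Lemma \ref{jacobi}, $\langle V,\xi_0\rangle\psi$ is a multiple of $N$. As $\psi(o)=0$ and $N(o)=-1$, we get $\psi=0$, a contradiction.
\end{proof}

For $\varepsilon\in[0,1]$ and $|t|\le1$, define on $E_\pm\cap\{r\ge R\}$ the functions
$$U^+_{\varepsilon,t}=U_{\varepsilon,a_+},\qquad U^-_{\varepsilon,t}=U_{\varepsilon,a_-+t},\qquad\eta^\pm=u_0^\pm-U^\pm_{0,0}.$$
By Lemmas \ref{radial}(d) and \ref{model}(c), $\eta^\pm$ has a finite limit at $p_\pm$. Put $C_0=1+\sup|\eta^+|+\sup|\eta^-|$. For $3R\le\rho<\infty$ we seek a number $t$ and a symmetric function $\varphi\in C^{2,1/2}(\Sigma_\rho)$ such that
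\begin{equation}\tag{$P_{\varepsilon,\rho}$}
\cM_\varepsilon(\varphi)=0,\qquad\varphi(o)=0,\qquad u^\pm=U^\pm_{\varepsilon,t}+\eta^\pm\ \text{ on }\{r=\rho\}.
\end{equation}
By $(P_{\varepsilon,\infty})$ we mean the same problem for smooth symmetric functions on $\Sigma$, with the boundary condition replaced by
\begin{equation}\label{trap}
|u^\pm-U^\pm_{\varepsilon,t}|\le C_0\qquad\text{for }r\ge R.
\end{equation}
A solution is \emph{$\delta$-small} if $|t|\le\delta$ and $\|\varphi\|_{C^1(\Sigma_{2R})}\le\delta$. Note that $(t,\varphi)=(0,0)$ solves $(P_{0,\rho})$ for every $\rho$.

\begin{lemma}\label{compact}
Let $\delta\le\delta_0$, let $\varepsilon_n\to\varepsilon$ in $[0,1]$, and let $(t_n,\varphi_n)$ be $\delta$-small solutions of $(P_{\varepsilon_n,\rho_n})$.
\begin{enumerate}[\rm(a)]
\item If $\rho_n\to\infty$, where $\rho_n=\infty$ is allowed, then a subsequence converges smoothly on compact sets to a $\delta$-small solution of $(P_{\varepsilon,\infty})$.
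\item If $\rho_n=\rho<\infty$ for all $n$, then a subsequence converges in $\R\times C^{2,1/2}(\Sigma_\rho)$ to a $\delta$-small solution of $(P_{\varepsilon,\rho})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a $\delta$-small solution with finite $\rho$, the difference $u^\pm-U^\pm_{\varepsilon,t}$ equals $\eta^\pm\pm\varphi$ on $\{r=R\}$ and $\eta^\pm$ on $\{r=\rho\}$. By the maximum principle, \eqref{trap} holds for $R\le r\le\rho$. Lemma \ref{known}(a) then bounds all derivatives on compact subsets of $E_\pm\cap\{R<r<\rho\}$. On $\Sigma_{3R/2}$ they are bounded by smallness and the interior estimates for quasilinear elliptic equations \cite[Chapters 6 and 13]{GT}. This proves (a).

For (b), the global estimates in the same chapters reduce the claim to a bound for $Du^\pm$ on $R\le r\le\rho$. Let $\chi(\theta)$ be the boundary value of $u^\pm$ on $\{r=\rho\}$. It is bounded in every $C^j$ norm, uniformly in $\varepsilon$ and $t$. For large $T$, the left hand side of \eqref{graph} is at most $C-T/(2\rho)$ on the function $\chi+T(\rho-r)$, and at least $T/(2\rho)-C$ on $\chi-T(\rho-r)$. Here $C$ does not depend on $T$. For $T$ large enough these two functions are upper and lower barriers on $R\le r\le\rho$, and so $Du^\pm$ is bounded on $\{r=\rho\}$. It is bounded on $\{r=R\}$ by smallness, and in between by the maximum principle.
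\end{proof}

For finite $\rho$, the linearization of $(P_{\varepsilon,\rho})$ with respect to $(t,\varphi)$ is a Dirichlet problem on symmetric functions, with one additional real unknown and one additional real equation. It is therefore Fredholm of index zero. We call a solution \emph{nondegenerate} if this linearization is invertible.

\begin{lemma}\label{apriori}
There is $\delta\in(0,\delta_0]$ with the following property. Let $\varepsilon_n\to0$ and $\rho_n\to\infty$, where $\rho_n=\infty$ is allowed, and let $(t_n,\varphi_n)$ be $\delta$-small solutions of $(P_{\varepsilon_n,\rho_n})$. Then $t_n\to0$, and $\varphi_n\to0$ smoothly on compact sets. If the $\rho_n$ are finite, these solutions are nondegenerate for large $n$.
\end{lemma}

\begin{proof}
{\bf Claim.} \emph{If $\delta$ is small enough, then $(0,0)$ is the only $\delta$-small solution of $(P_{0,\infty})$.}

Otherwise there are nonzero $\delta_n$-small solutions $(t_n,\varphi_n)$ of $(P_{0,\infty})$ with $\delta_n\to0$. By \eqref{trap}, $\varphi_n$ is bounded on $E_+$, while $\varphi_n+t_n\log r$ is bounded on $E_-$. In particular $\varphi_n\not\equiv0$. By Lemma \ref{compact}(a) we may assume that $\varphi_n$ converges smoothly on compact sets. The limit vanishes on $\Sigma_{2R}$, and hence everywhere, because minimal graphs are analytic. Thus $L_n\varphi_n=0$, where the operators
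$$L_n=\int_0^1D\cM_0(s\varphi_n)\,ds$$
converge to $L$.

For fixed $n$ we have $u_n^\pm=O(\log r)$. Lemma \ref{known}(a), rescaled to discs of radius $r/2$, shows that $Du_n^\pm$ is bounded. So on the ends $L_n=\Div(B_nD\,\cdot\,)$, with $B_n$ bounded and uniformly positive definite. If a solution $\psi$ of such an equation on $E_\pm\cap\{r\ge R\}$ is bounded from above, then
$$\psi\le\max_{r=R}\psi.$$
Indeed, test the equation with $\chi_j^2(\psi-\max_{r=R}\psi)_+$, where $\chi_j\to1$ are logarithmic cut-off functions with $\int|D\chi_j|^2\to0$.

Choose the sign in $\psi_n=\pm\varphi_n$ so that $\psi_n$ is bounded from below on $E_-$. By the preceding observation the hypotheses of Lemma \ref{linear} hold. Hence $\varphi_n\equiv0$ for large $n$, and this contradiction proves the claim.

\smallskip
Fix $\delta$ as in the claim and consider a sequence as in the lemma. Its convergence to $(0,0)$ follows from the claim and Lemma \ref{compact}(a). Let the $\rho_n$ be finite, and let $(\dot t_n,\psi_n)$ lie in the kernel of the linearization. Then $D\cM_{\varepsilon_n}(\varphi_n)\psi_n=0$ and $\psi_n(o)=0$. On the boundary circle in $E_+$ we have $\psi_n=0$. On the boundary circle in $E_-$ the function $\psi_n$ equals the constant
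$$-\dot t_n\,\partial_tU^-_{\varepsilon_n,t_n}(\rho_n),$$
which we may assume to be nonnegative after a change of sign. The maximum principle on the annuli $R\le r\le\rho_n$ gives the hypotheses of Lemma \ref{linear}. So $\psi_n\equiv0$ for large $n$, and then $\dot t_n=0$ by Lemma \ref{radial}(c). Thus the linearization is injective, hence invertible, for large $n$.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem C]
Fix $\delta$ as in Lemma \ref{apriori}.

\smallskip
{\bf Step 1.} \emph{Existence.} By Lemma \ref{apriori} there are $\varepsilon_0\in(0,1]$ and $\rho_0$ such that, for $0\le\varepsilon\le\varepsilon_0$ and $\rho_0\le\rho<\infty$, every $\delta$-small solution of $(P_{\varepsilon,\rho})$ is $\delta/2$-small and nondegenerate. Fix such a $\rho$, and consider the set of $\varepsilon\in[0,\varepsilon_0]$ for which a $\delta$-small solution exists. It contains $0$. It is open by the implicit function theorem and closed by Lemma \ref{compact}(b). So it is the whole interval.

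Letting $\rho\to\infty$ and using Lemma \ref{compact}(a), we obtain for each $\varepsilon\in(0,\varepsilon_0]$ a $\delta$-small solution $(t_\varepsilon,\varphi_\varepsilon)$ of $(P_{\varepsilon,\infty})$. We write $f_\varepsilon$, $\xi_\varepsilon$ and $u_\varepsilon^\pm$ for its immersion, Gauss map and graph functions. By Lemma \ref{apriori},
\begin{equation}\label{conv}
f_\varepsilon\to f_0\quad\text{smoothly on compact sets as }\varepsilon\to0.
\end{equation}
By \eqref{trap} and Lemma \ref{radial}(a), the height of $f_\varepsilon$ tends to $+\infty$ at both punctures. So $f_\varepsilon$ is proper and therefore complete.

We shall need a sharper form of \eqref{trap} on $E_+$. Write $U_\varepsilon=U_{\varepsilon,a_+}$ and let $\ell$ be the limit of $\eta^+$. For $r_1\ge R$, apply the maximum principle on $r_1\le r\le\rho$ before passing to the limit $\rho\to\infty$. This yields
$$\sup_{r\ge r_1}|u_\varepsilon^+-U_\varepsilon-\ell|=\max_{r=r_1}|u_\varepsilon^+-U_\varepsilon-\ell|.$$
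As $\varepsilon\to0$, the right hand side tends to $\max_{r=r_1}|\eta^+-\ell|$. Consequently
\begin{equation}\label{tail}
\lim_{r_1\to\infty}\ \limsup_{\varepsilon\to0}\ \sup_{r\ge r_1}|u_\varepsilon^+-U_\varepsilon-\ell|=0.
\end{equation}

\smallskip
{\bf Step 2.} \emph{For each $P\ge0$ there is $\Lambda(P)$, independent of $\varepsilon$, such that $\varepsilon r\le\Lambda(P)$ at every point of $E_\pm$ where $|Du_\varepsilon^\pm|\le P$.}

Let $(r,\theta)$ be such a point. We may assume that $r\ge R+1/\varepsilon$. Lemma \ref{known}(b) then applies at every point of the outward radial ray from $(r,\theta)$. Hence there is $s=s(P)>0$ such that $|Du_\varepsilon^\pm|\le P+1$ on the initial segment of this ray of length $s/\varepsilon$. We compare the increments of $u_\varepsilon^\pm$ and $U^\pm_{\varepsilon,t_\varepsilon}$ along this segment. By \eqref{trap} and Lemma \ref{radial}(a),
$$\frac s\varepsilon\Big(\frac{\varepsilon r}2-\frac{C_1}R\Big)\le\frac s\varepsilon(P+1)+2C_0.$$
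Since $\varepsilon\le1$ and $C_1$ is uniformly bounded, this bounds $\varepsilon r$.

In particular, for fixed $\varepsilon>0$ we have $|Du_\varepsilon^\pm|\to\infty$, that is $\langle\xi_\varepsilon,\vv\rangle\to0$, at both punctures.

\smallskip
{\bf Step 3.} \emph{For small $\varepsilon>0$ the map $\xi_\varepsilon$ omits $\vv$.}

Suppose that $\varepsilon_n\to0$ and $\xi_{\varepsilon_n}(q_n)=\vv$. On $E_-$ the normal points downwards, so $q_n\notin E_-$. By \eqref{conv} and Lemma \ref{model}(b), the points $q_n$ leave every compact set. We may thus assume that $q_n\in E_+$, that $r_n=r(q_n)\to\infty$, and that $Du^+_{\varepsilon_n}(q_n)=0$. By Step 2, $\varepsilon_nr_n\le\Lambda(0)$.

Put $x_n=F(q_n)$ and $s_n=r_n/2$. Identify the flat disc of radius $s_n$ about $q_n$ with its projection, and define on the unit disc
\begin{align*}
\tilde u_n(y)&=s_n^{-1}\big(u^+_{\varepsilon_n}(x_n+s_ny)-\ell-U_{\varepsilon_n}(r_n)\big),\\
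\tilde U_n(y)&=s_n^{-1}\big(U_{\varepsilon_n}(|x_n+s_ny|)-U_{\varepsilon_n}(r_n)\big).
\end{align*}
Both functions solve \eqref{graph} with the bounded speed $\varepsilon_ns_n$. They are uniformly bounded, by Lemma \ref{radial}(a),(b) and \eqref{trap}. By Lemma \ref{known}(a), their difference solves on $\{|y|<1/2\}$ a linear equation whose ellipticity constants and coefficients are controlled in every $C^j$ norm, independently of $n$. Lemma \ref{radial}(b) and the interior estimate for this equation give
$$\frac{a_+}{r_n}\le U'_{\varepsilon_n}(r_n)=\big|D(\tilde u_n-\tilde U_n)(0)\big|\le\frac C{r_n}\sup_{r\ge r_n/2}|u^+_{\varepsilon_n}-U_{\varepsilon_n}-\ell|.$$
By \eqref{tail} the supremum tends to zero. Since $a_+>0$, this is a contradiction.

\smallskip
{\bf Step 4.} \emph{For small $\varepsilon>0$ some point of $f_\varepsilon(\Sigma)$ has a single preimage.}

Let $\iota$ be the involution exchanging the two sheets of $E_-$. Suppose that $f_0\circ\iota=f_0$ near $p_-$. Then $\iota$ is holomorphic there and preserves both $G$ and $|\zeta|$. In a coordinate $\tau$ with $\zeta=\tau^k$ and $w=\tau^2(1-\tau^k)^\beta$, it must be $\tau\mapsto-\tau$. This is impossible, because $k$ is odd and so $w$ is not even.

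Hence there are points $q$ arbitrarily close to $p_-$ with $f_0(\iota q)\ne f_0(q)$. If $q$ is so close that $r(q)>\max_{\Sigma_R}|F|$, then for small $\varepsilon$ the only points whose image under $f_\varepsilon$ lies over $F(q)$ are $q$ and $\iota q$. By \eqref{conv} their images are distinct for small $\varepsilon$.

\smallskip
Now fix a small $\varepsilon>0$ and put $f=\varepsilon f_\varepsilon$. This is a complete, properly immersed translator. Assertion (b) follows from Steps 1 and 2, and (c) from Step 4. By Step 3 we have $H>-1$. Since $H\to0$ at the punctures, $\inf H>-1$, which is (a).
\end{proof}

\begin{remark}\label{gap}
The proof of \cite[Theorem D]{MSS} closes each end with a cap attached along a level curve, and then computes the degree of the Gauss map. The caps come from \cite[Lemma 4.1]{MSS}, which requires the level curve to be simple. This is automatic for embeddings, but not for immersions. In our examples the high level curves of the two ends wind $2$ and $2g+2$ times around the vertical axis, so that lemma does not apply.
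\end{remark}

\begin{corollary}\label{all}
Every connected, noncompact, orientable surface admits a complete immersion into $\R^3$ as a translator whose Gauss map omits a neighborhood of the north pole.
\end{corollary}

\begin{proof}
By \cite{B}, an orientable surface with nonabelian fundamental group is covered by every connected, noncompact, orientable surface. Apply this to the twice punctured torus of Theorem C. Composing $f$ with a covering map preserves equation \eqref{trans}, completeness and the Gauss image.
\end{proof}

\end{document}
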